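\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}

\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Planar Linear Systems Of Given Genus]{Sharp Bounds For Planar Linear Systems Of Given Genus Without The SHGH Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto, Miranda and Ro\'e deduced from the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) Conjecture that irreducible planar linear systems of genus $g\geq 2$ with very general base points fall into finitely many Cremona classes. We prove this unconditionally. A Cremona minimal model has at most $3g+6$ base points, and for $g\geq 115$ its degree is at most $\frac32 g(g+1)$. Both bounds are attained, the second by exactly one system. For non-special systems the degree bound holds for all $g\geq 2$. We also prove finiteness for irreducible systems of positive dimension with arbitrary base points, which answers a question of the same authors. Finally, we show that finiteness for all effective systems, irreducible or not, is equivalent to the $(-1)$--curves conjecture.
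\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We work over $\bbC$ and denote by $X_n$ the blow--up of $\bbP^2$ at very general points $p_1,\ldots,p_n$, by $H$ the class of a line, by $E_i$ the exceptional curves and by $K$ the canonical class. For $C=dH-\sum m_iE_i$ we write $\calL=|C|=|d;m_1,\ldots,m_n|$, with exponents for repeated entries, and we call $d,m_1,\ldots,m_n$ the \emph{numerical characters} of $\calL$. The \emph{genus} $g$ of $\calL$ is defined by $2g-2=C\cdot(C+K)$. An effective system is \emph{non-special} if $h^1(C)=0$. We say that $C$, or $\calL$, is \emph{Cremona minimal} if
\[
m_1\geq\cdots\geq m_n\geq 1\quad\text{and}\quad d\geq m_1+m_2+m_3,
\]
where $m_i=0$ for $i>n$. An effective class which meets all $(-1)$--curves non-negatively can be made Cremona minimal by applying quadratic transformations and forgetting points of multiplicity zero, and the points remain very general. Conversely, a Cremona minimal class meets all $(-1)$--curves non-negatively (see \cite{Ha, CHMR}).

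Ciliberto, Miranda and Ro\'e \cite[Theorem 1]{CMR} proved that, \emph{if the SHGH Conjecture is true}, then the effective Cremona minimal systems of a fixed genus $g\geq 2$ have only finitely many numerical characters. Our aim is to remove the conjecture and to find the best bounds. The systems we consider satisfy the following conditions:
\begin{enumerate}[(A)]
\item $\calL=|d;m_1,\ldots,m_n|$ is Cremona minimal, of genus $g\geq 2$;
\item $\calL$ is effective on $X_n$;
\item $\calL$ has an integral member, or $\calL$ is nef.
\end{enumerate}
Thus every integral curve of arithmetic genus at least two on $X_n$ is covered, up to Cremona equivalence, even if it is special or has negative self-intersection. Under SHGH, (A) and (B) imply that $\calL$ is nef and non-special, so all the systems of \cite[Theorem 1]{CMR} are covered as well.

\begin{introtheorem}\label{thm:main}
Let $\calL$ satisfy {\rm (A)}, {\rm (B)} and {\rm (C)}, and set $\gamma=\max\{g,115\}$.
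\begin{itemize}
\item[(a)] One has $n\leq 3g+6$ and $d\leq \frac32\gamma(\gamma+1)$. In particular, for each $g\geq 2$ only finitely many numerical characters occur.
\item[(b)] If $g\geq 115$, or if $\calL$ is non-special, then
\[
d\leq \tfrac32\, g(g+1),
\]
with equality if and only if $\calL=|3m;m^8,m-1,g|$ with $m=\binom{g+1}2$.
\item[(c)] For every $g\geq 2$, the extremal system in {\rm (b)} and the system $|g+2;g,1^{3g+5}|$ each consist of one integral curve of arithmetic genus $g$. Hence the bounds $\frac32g(g+1)$ and $3g+6$ are attained.
\end{itemize}
\end{introtheorem}

For $g=2$ and $g=3$ the extremal systems are $|9;3^8,2^2|$ and $|18;6^8,5,3|$, which appear in the tables of \cite{CMR}. Under SHGH, part (b) gives the exact maximal degree in every genus. Without it, one point remains open: for $2\leq g\leq 114$ we do not exclude special systems with $\frac32g(g+1)\leq d\leq 20010$.

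It is asked in \cite{CMR} whether finiteness survives when the points are in special position. It does for irreducible systems which move, though not for isolated curves (Remark \ref{rem:special}).

\begin{introtheorem}\label{thm:arbitrary}
Let $Y$ be any smooth projective rational surface, and let $\calL$ be a linear system on $Y$ of positive dimension whose general member is integral of arithmetic genus $g\geq 2$. Then some birational map $Y\dashrightarrow\bbP^2$ takes $\calL$ to a system of curves of degree at most $6g^2-6g+3$.
\end{introtheorem}

The multiplicities of the resulting plane system satisfy $\sum m_i^2\leq d^2$, so again there are finitely many numerical characters. Our last result explains the presence of condition (C): dropping it amounts to proving the $(-1)$--curves conjecture.

\begin{introtheorem}\label{thm:equivalence}
For any fixed $g\geq 2$ the following are equivalent:
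\begin{itemize}
\item[(i)] the systems of genus $g$ satisfying {\rm (A)} and {\rm (B)} have finitely many numerical characters;
\item[(ii)] for all $n$, every integral curve on $X_n$ with negative self-intersection is a $(-1)$--curve.
\end{itemize}
\end{introtheorem}

We draw on several earlier ideas. The classification of moving systems of low genus is classical; see \cite{CCi}, and \cite{Ki} for pencils of genus two. Numerical inequalities of the same shape as Proposition \ref{prop:numerical}, for the degree of a curve over a ruling, are due to Iitaka and Matsuda. They belong to the theory of $\#$--minimal pairs (see \cite{Ii, Ma}), whose reduction procedure we also use for Theorem \ref{thm:arbitrary}. Such inequalities involve $K\cdot C$ as well as $g$, and the main task is to control $K\cdot C$ without SHGH. On a fixed surface the logarithmic Miyaoka--Yau inequality does this, as in \cite{BBC, CR, Hao}; we make the bound independent of $n$ by means of Xu's inequality \cite{Xu}. For the sharp constant we need an interpolation inequality. Its proof adapts the degeneration of theta functions to monomials from OpenAI's proof of Nagata's conjecture \cite{OAI} (see the expositions \cite{Te, Ec}), together with Dumnicki's method \cite{Du}.

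Section \ref{sec:numerical} contains the numerical estimates. In Section \ref{sec:negative} we bound $K\cdot C$ and $n$, which already gives finiteness. The interpolation inequality is proved in Section \ref{sec:interpolation}, and Theorem \ref{thm:main} in Section \ref{sec:sharp}. Section \ref{sec:final} deals with Theorems \ref{thm:arbitrary} and \ref{thm:equivalence}.

\section{Numerical consequences of Cremona minimality}\label{sec:numerical}

In this section $C=(d;m_1,\ldots,m_n)$ is a Cremona minimal vector of integers; it need not be effective. Throughout the paper we set
\[
s=C^2,\qquad k=K\cdot C,\qquad j=3d-\sum_{i\leq 9}m_i,
\]
\[
S=\sum_{i\geq 10}m_i,\qquad T=\sum_{i\geq 10}m_i(m_i-1).
\]
Then $s+k=2g-2$ and $S=k+j$. The number $j$ is the degree of $C$ on the cubic through the first nine points. Grouping $m_1,\ldots,m_9$ in triples shows that $j\geq 0$. We also put
\begin{equation}\label{eq:Lambda}
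\Lambda=d^2-\sum_{i\leq 9}m_i^2=s+S+T=2g-2+j+T.
\end{equation}

\begin{lemma}\label{lem:nine}
One has $\Lambda\geq 2jm_9$ and
\[
\tfrac23 jd-j^2\leq \Lambda\leq \tfrac23 jd.
\]
Equality on the left forces $m_1=\cdots=m_8=d/3$.
\end{lemma}

\begin{proof}
Put $d'=d-3m_9$ and $m_i'=m_i-m_9$. Since $d'\geq m_1'+m_2'+m_3'$, we get
\[
\Lambda-2jm_9=d'^2-\sum_{i\leq 9}m_i'^2\geq 6m_3'^2-\sum_{i=4}^9m_i'^2\geq 0.
\]
Next put $u_i=d/3-m_i$ for $i\leq 9$, so that $\sum u_i=j$ and $\Lambda=\frac23jd-\sum u_i^2$. The $u_i$ are non-decreasing and $u_1+u_2+u_3\geq 0$. Hence $u_3\geq 0$ and $|u_1|,|u_2|\leq 2u_3$, and so
\[
j^2\geq (u_4+\cdots+u_9)^2\geq \sum_{i=4}^9u_i^2+30u_3^2\geq\sum_{i=1}^9u_i^2+21u_3^2.
\]
If $j^2=\sum u_i^2$, then $u_1=u_2=u_3=0$ and at most one of $u_4,\ldots,u_9$ is non-zero.
\end{proof}

\begin{lemma}\label{lem:basic}
If $g\geq 2$ and $n\geq 9$, then
\begin{gather}
1\leq j\leq k+\frac{s}{m_9}\leq\max\{k,2g-2\},\label{eq:j}\\
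\frac{2d}3\leq j+1+\frac{2g-2+T}{j},\label{eq:d}\\
n-9\leq k-j+\frac{2g-2+j}{m_9}.\label{eq:n}
\end{gather}
\end{lemma}

\begin{proof}
We combine \eqref{eq:Lambda} with Lemma \ref{lem:nine}. As $0<\Lambda\leq\frac23jd$, we have $j\geq 1$. From $2jm_9\leq\Lambda\leq s+m_9(k+j)$ we get the rest of \eqref{eq:j}. Inequality \eqref{eq:d} restates $\frac23jd-j^2\leq\Lambda$. Finally $T\leq m_9(S-n+9)$, so
\[
2jm_9\leq 2g-2+j+m_9(k+j-n+9),
\]
which is \eqref{eq:n}.
\end{proof}

\begin{proposition}\label{prop:numerical}
Let $C$ be Cremona minimal of genus $g\geq 2$, and let $\kappa=\max\{k,0\}$. Then
\[
d\leq 3g+\tfrac32\,\kappa(\kappa+1).
\]
If $k\geq 1$, equality holds only for $C=(3m;m^8,m-1,k+1)$ with $m=g+\binom{k+1}2$.
\end{proposition}

\begin{proof}
Adding a point of multiplicity one leaves $d$ and $g$ unchanged and raises $k$ by one.

Suppose first that $m_{10}\leq 1$; we show that $d\leq 3g$. If $n=2$ and $d=m_1+m_2$, then $g=(m_1-1)(m_2-1)$ and $d\leq g+3\leq 3g$. In all other cases, adding simple points preserves Cremona minimality, because $g\geq 2$ implies $d\geq 4$ and $d\geq m_1+2$. So, adding or deleting simple points, we may take $n=9$. Then $T=0$ and $k=-j$, so \eqref{eq:j} gives $1\leq j\leq 2g-2$, and \eqref{eq:d} gives $2d/3\leq 2g$.

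Suppose now that $m_{10}\geq 2$. Adding simple points if $k<0$, we may assume $k=\kappa$. Put $\nu=g-1+\binom k2$. Since $T\leq S(S-1)$ and $S=k+j$, inequality \eqref{eq:d} yields
\[
\frac d3\leq k+j+\frac \nu j.
\]
As $m_9\geq 2$, \eqref{eq:j} gives $j\leq\max\{k,\,g-1+\lfloor k/2\rfloor\}\leq\nu$. Therefore $d/3\leq k+1+\nu=g+\binom{k+1}2$.

If $k\geq 1$ and equality holds, we are in the second case. Moreover $T=S(S-1)$, so that $n=10$ and $m_{10}=k+j$; next $m_1=\cdots=m_8=d/3$ by Lemma \ref{lem:nine}; and $j\in\{1,\nu\}$. If $j=\nu$, then $m_9=d/3-\nu=k+1$, and $m_9\geq m_{10}$ gives $j=1$ anyway.
\end{proof}

\begin{remark}\label{rem:nonspecial}
If $|C|$ is non-special of dimension $r\geq 0$, then $k=g-1-r$ by Riemann--Roch. In particular $k\leq g-1$.
\end{remark}

\section{The canonical degree and the number of points}\label{sec:negative}

If $C^2\geq 0$, then $k\leq 2g-2$. For curves of negative self-intersection we use two known results.

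\begin{theorem}[Xu \cite{Xu}; see also \cite{EL}]\label{thm:xu}
If $R$ is an integral curve on $X_n$ and $R\cdot E_i>0$, then $R^2\geq -R\cdot E_i$.
\end{theorem}

\begin{theorem}[{\cite{Mi}, \cite[Theorem 3.5.1]{BBC}}]\label{thm:my}
Let $R$ be a smooth irreducible curve on a smooth projective surface $Y$. If a positive multiple of $K_Y+R$ is effective, then
\[
(K_Y+R)^2\leq 3\big(c_2(Y)+2g(R)-2\big).
\]
\end{theorem}

\begin{lemma}\label{lem:k}
Let $\calL$ satisfy {\rm (A)}, {\rm (B)} and {\rm (C)}, with $n\geq 10$. Then:
\begin{itemize}
\item[(i)] $k\leq 2g-2+m_n$;
\item[(ii)] $k\leq 4g+4n-4$;
\item[(iii)] $k\leq 6g-6$ if $n\geq 12$.
\end{itemize}
\end{lemma}

\begin{proof}
All three are clear if $s\geq 0$. So let $s<0$; by (C) we may take $C$ to be an integral curve. Then (i) is Theorem \ref{thm:xu}.

For (ii), resolve the singularities of $C$ by $t\geq 0$ successive blow--ups at singular points. We obtain a smooth curve $R$ of genus $g'\leq g-t$ on a surface $Y$, with
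\[
k':=K_Y\cdot R\geq k+2t,\qquad K_Y^2=9-n-t,\qquad c_2(Y)=3+n+t.
\]
If $2K_Y+R$ is effective, so is $2(K_Y+R)$. Since $(K_Y+R)^2=K_Y^2+k'+2g'-2$, Theorem \ref{thm:my} gives
\[
k\leq k'\leq 4(n+t)+4g'-4\leq 4n+4g-4.
\]
Suppose that $2K_Y+R$ is not effective. We have $h^2(2K_Y+R)=h^0(-K_Y-R)=0$ because $d\geq 4$. Hence
\[
0\geq\chi(2K_Y+R)=9-n-t+k'+g',
\]
and $k\leq n-9$.

For (iii), note that $j<k$ by \eqref{eq:j}. Thus $3m_n\leq S<2k$, and (i) gives $k\leq 2g-2+2k/3$.
\end{proof}

\begin{proposition}\label{prop:points}
If $\calL$ satisfies {\rm (A)}, {\rm (B)} and {\rm (C)}, then $n\leq 3g+6$.
\end{proposition}

\begin{proof}
We may assume $n\geq 10$. Suppose $m_9=1$. The image of $C$ on the del Pezzo surface $X_8$ is nef, being either the image of a nef class or the class of an integral curve of genus $g$. So it is non-special by Kodaira vanishing. General simple points impose independent conditions as long as the system is not empty, hence $\calL$ is non-special. Then $k\leq g-1$, and \eqref{eq:n} gives $n-9\leq 3g-3$.

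Suppose $m_9\geq 2$. By \eqref{eq:n}, $n-9\leq k+g-1-j/2$, so $n\leq k+g+7$. This suffices if $k\leq 2g-1$. If $k\geq 2g$, then $s<0$, so $j<k$, and $m_n\geq 2$ by Lemma \ref{lem:k}(i). The same lemma gives
\[
(n-9)m_n\leq S\leq 2k-1\leq 4g-5+2m_n,
\]
whence $n\leq 2g+8\leq 3g+6$.
\end{proof}

By Lemma \ref{lem:k} we have $k\leq\max\{4g+40,6g-6\}$ for $n\geq 10$, and $k=-j\leq 0$ for $n\leq 9$. So Propositions \ref{prop:numerical} and \ref{prop:points} already prove the finiteness statement of Theorem \ref{thm:main}. The next two sections are needed for the sharp degree bound.

\section{An interpolation inequality}\label{sec:interpolation}

\begin{proposition}\label{prop:interpolation}
Let $d,m_1,\ldots,m_n$ be integers with $j=3d-\sum_{i\leq 9}m_i\geq 1$ and $m_i\geq 0$ for $i\geq 10$. If $|d;m_1,\ldots,m_n|$ is effective on $X_n$, then for all integers $q_i\geq 0$
\[
\frac d3\geq\sum_{i\geq 10}q_i(2m_i+1-2jq_i).
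\]
\end{proposition}

We will move the problem to the normal bundle of the cubic through $p_1,\ldots,p_9$. Let $D$ be a smooth curve of genus one, and let $A$ and $N$ be line bundles on $D$ of degrees $j\geq 1$ and $0$. For integers $0\leq h<h'$ put
\[
V[h,h')=\bigoplus_{h\leq i<h'}H^0(D,A\otimes N^{-i}).
\]
We regard the elements of this space as sections $\sum f_i(x)y^i$ of the pull-back of $A$ to the total space of $N$, where $y$ is a fibre coordinate.

\begin{lemma}\label{lem:theta}
Let $j,q,b$ be positive integers with $M=q(2b+1-2jq)>0$. There is a pair $(D,N)$, with $N$ non-trivial, such that for every $A$ of degree $j$ and every $h\geq 0$, no non-zero element of $V[h,h+M)$ has multiplicity at least $b$ at a general point of the total space of $N$.
\end{lemma}

\begin{proof}
Dividing by $y^h$ and changing $A$, we may take $h=0$. The translations of $D$ preserve $N$ and act transitively on line bundles of degree $j$, so it is enough to treat one $A$. By semicontinuity it is enough to treat one point.

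Let $D=\bbC^*/t^{\bbZ}$ with $0<t<1$. For $c\in\mathbb R$, let $A_c$ be the line bundle of degree $j$ whose sections are the holomorphic functions on $\bbC^*$ with $f(tx)=t^{c-j/2}x^{-j}f(x)$. Set
\[
c_i=\frac j2+\frac iq+\frac{2i+1}{4q^2}=c_0+i\tau,\qquad \tau=\frac1q+\frac1{2q^2}.
\]
Take $A=A_{c_0}$, and let $N$ be the quotient of $\bbC^*\times\bbC$ by $(x,y)\mapsto(tx,t^{-\tau}y)$. Then $A\otimes N^{-i}=A_{c_i}$, and $N$ is non-trivial because $\tau\notin\bbZ$. As $c_i-j/2\notin\bbZ$, exactly $j$ integers $\alpha$ satisfy $|\alpha-c_i|<j/2$. The corresponding series
\[
\theta_{\alpha,i}(x)=\sum_{\beta\equiv\alpha \ (\mathrm{mod}\ j)}t^{\,((\beta-c_i)^2-(\alpha-c_i)^2)/(2j)}\,x^\beta
\]
form a basis of $H^0(D,A_{c_i})$. All exponents of $t$ with $\beta\neq\alpha$ are positive, and $\theta_{\alpha,i}\to x^\alpha$ locally uniformly as $t\to 0$. Injectivity of the map to jets is an open condition. So it suffices to show that a non-zero linear combination $f$ of the monomials
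\[
x^\alpha y^i,\qquad 0\leq i<M,\quad |\alpha-c_i|<j/2,
\]
has multiplicity less than $b$ at $(1,1)$.

Put $\ell=q\alpha-i$, $z=xy^q$ and $w=y^{-1}$, so that $x^\alpha y^i=z^\alpha w^\ell$. Write $f=\sum_\ell f_\ell(z)w^\ell$. The condition $|\alpha-c_i|<j/2$ reads $0<\ell-(2i+1)/(4q)<jq$, that is,
\[
2q(\ell-jq)\leq i<2q\ell.
\]
For fixed $\ell$, the integer $i$ lies in one residue class modulo $q$, and in both intervals $[0,2q\ell)$ and $[2q(\ell-jq),M)$. These have lengths $2q\ell$ and $q(2b+1-2\ell)$. Hence $f_\ell=0$ unless $1\leq\ell\leq b$, and then $f_\ell$ has at most
\[
n_\ell=\min\{2\ell,\,2b+1-2\ell\}
\]
terms. The numbers $n_1,\ldots,n_b$ are a permutation of $1,\ldots,b$.

By the Vandermonde determinant, a non-zero Laurent polynomial in one variable with at most $r$ terms vanishes at $1$ to order less than $r$. Let $a$ be the least order of vanishing of the $f_\ell$ at $z=1$. The coefficient of $(z-1)^a$ in $f$ is a non-zero Laurent polynomial in $w$, in which $w^\ell$ can appear only if $n_\ell\geq a+1$. It has at most $b-a$ terms, so it vanishes at $w=1$ to order less than $b-a$. Thus $f$ has multiplicity less than $b$.
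\end{proof}

\begin{lemma}\label{lem:blocks}
Let $Z'$ and $Z''$ be finite subschemes of the total space of $N$, disjoint from the zero section and lying over disjoint subsets of $D$. Suppose that no non-zero element of $V[0,h)$ vanishes on $Z'$, and no non-zero element of $V[h,h')$ vanishes on $Z''$. Then for small $\epsilon>0$ no non-zero element of $V[0,h')$ vanishes on $\epsilon Z'\cup Z''$, where $\epsilon$ acts by scaling the fibres.
\end{lemma}

\begin{proof}
Choose a Hermitian norm on $V[0,h')$ making the summands orthogonal. Let $f=f'+f''$, with $f'\in V[0,h)$ and $f''\in V[h,h')$, vanish on $\epsilon Z'\cup Z''$, where $\epsilon<1$. Then $f$ vanishes on $Z''$ and $\epsilon^*f$ vanishes on $Z'$. By the hypotheses there is a constant $c$, independent of $f$ and $\epsilon$, such that $\|f''\|\leq c\|f'\|$ and
\[
\epsilon^{h-1}\|f'\|\leq\|\epsilon^*f'\|\leq c\|\epsilon^*f''\|\leq c\epsilon^h\|f''\|.
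\]
For $c^2\epsilon<1$ this forces $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interpolation}]
Put $M_i=q_i(2m_i+1-2jq_i)$ for $i\geq 10$. Forgetting the points with $M_i\leq 0$, we may assume that all $M_i$ are positive; if no point is left, the claim follows from $d\geq 0$. Suppose that $d/3<M:=\sum M_i$. By semicontinuity, we reach a contradiction if we find one configuration of distinct points for which the system is empty.

Let $U\subset(\bbP^2)^9$ be the open set of $9$-tuples of distinct points which lie on a unique cubic, this cubic being smooth. For such a tuple let $Y$ be the blown--up surface and $D\subset Y$ the strict transform of the cubic. Put $L=dH-\sum_{i\leq 9}m_iE_i$, $A=\calO_D(L)$ and $N=\calO_D(D)$. Every pair $(D,N)$ with $N$ non-trivial of degree zero arises in this way. Indeed, embed $D$ as a cubic and choose nine distinct points whose sum lies in $|\calO_D(3)\otimes N^{-1}|$; the cubic through them is unique because $h^0(N)=0$.

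Cut $[0,M)$ into consecutive intervals $[h_i,h_i+M_i)$, for $10\leq i\leq n$. Consider the condition that no non-zero element of $V[h_i,h_i+M_i)$ has multiplicity at least $m_i$ at a general point. These spaces form a vector bundle on $U$, so the condition is Zariski open, and it holds somewhere by Lemma \ref{lem:theta}. Since $U$ is irreducible, we may fix a tuple for which it holds for all $i$. Repeated use of Lemma \ref{lem:blocks} then gives points $z_{10},\ldots,z_n$, in distinct fibres of $N$ and off the zero section, such that the map sending an element of $V[0,M)$ to its jets of order $m_i-1$ at the $z_i$ is injective.

Now filter $H^0(Y,L)$ by the order of vanishing along $D$, and choose a basis $\{\phi_a\}$ adapted to the filtration. The order $e_a$ of $\phi_a$ satisfies $e_a\leq d/3<M$. The leading terms $\bar\phi_a\in H^0(D,A\otimes N^{-e_a})$ are linearly independent in $V[0,M)$. Near the point of $D$ under $z_i$, trivialize $L$ and take analytic coordinates $(x,y)$ on $Y$ with $D=\{y=0\}$. They induce coordinates on $N$, in which $z_i=(x_i,y_i)$, say. As $\epsilon\to 0$,
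\[
\epsilon^{-e_a}\phi_a(x,\epsilon y)\longrightarrow\bar\phi_a(x)y^{e_a}
\]
uniformly near $z_i$. Hence, for small $\epsilon\neq 0$, the map sending a section of $L$ to its jets of order $m_i-1$ at the points $(x_i,\epsilon y_i)\in Y$ is injective. It stays injective if we move these points slightly, so that they avoid the exceptional curves. For this configuration the system is empty.
\end{proof}

To compare the proposition with a count of conditions we use the identity
\begin{equation}\label{eq:identity}
jq(2m+1-2jq)=\binom{m+1}2-\frac{e(e-1)}2,\qquad e=m+1-2jq.
\end{equation}
For $m\geq 0$ we may take either $q=0$, or the integer $q\geq 0$ for which $-j<e\leq j$. Thus an effective system as in Proposition \ref{prop:interpolation} satisfies
\begin{equation}\label{eq:count}
\frac{jd}3\geq\sum_{i\geq 10}\left(\binom{m_i+1}2-\lambda_i\right),\qquad \lambda_i=\min\left\{\binom j2,\binom{m_i+1}2\right\}.
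\end{equation}

\begin{corollary}\label{cor:S}
If $\calL$ satisfies {\rm (A)} and {\rm (B)}, with $n\geq 10$, then
\begin{equation}\label{eq:S}
S\leq g-1+\binom{j+1}2+\sum_{i\geq 10}\lambda_i.
\end{equation}
In particular, $k\leq g-1$ if $j=1$.
\end{corollary}

\begin{proof}
The right side of \eqref{eq:count} is $T/2+S-\sum\lambda_i$. By \eqref{eq:d}, the left side is at most $\binom{j+1}2+g-1+T/2$.
\end{proof}

\begin{corollary}\label{cor:extremal}
Let $b\geq 1$ and $m\geq\binom{b+1}2$. The system $|C|=|3m;m^8,m-1,b|$ on $X_{10}$ has genus $m-\binom b2$ and dimension $m-\binom{b+1}2$, and its general member is integral.
\end{corollary}

\begin{proof}
The genus is a direct computation, and Riemann--Roch gives $\dim|C|\geq m-\binom{b+1}2$. Here $j=1$. If a system of this form, with any $m$ and any $b\geq 1$, has dimension $r\geq 0$, then it remains effective after we impose $r$ further simple points, and \eqref{eq:count} gives $r\leq m-\binom{b+1}2$. This determines $\dim|C|$. It also shows that $|C-D|$ and $|C-E_{10}|$ have smaller dimension than $|C|$, where $D$ is the cubic through $p_1,\ldots,p_9$. So the general member of $|C|$ contains neither $D$ nor $E_{10}$.

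The curve $D$ is nef. An integral curve $R\neq D$ with $R\cdot D=0$ is disjoint from $D$, so $\calO_D(R)$ is trivial. As the points are very general, $\calO_D(1)$ and the $\calO_D(p_i)$, $i\leq 9$, are independent in $\operatorname{Pic}(D)$; hence $R=E_{10}$. Thus every component of the general member of $|C|$ meets $D$ positively. Since $C\cdot D=1$, this member is integral.
\end{proof}

\section{Systems of maximal degree}\label{sec:sharp}

The extremal systems of Theorem \ref{thm:main} have $j=1$. We now show that in large genus the systems with $j\geq 2$ have smaller degree. For small $j$ this comes from the interpolation inequality, and for large $j$ from Lemma \ref{lem:k}.

\begin{proposition}\label{prop:j2}
Let $\calL$ satisfy {\rm (A)}, {\rm (B)} and {\rm (C)}, with $n\geq 10$ and $j\geq 2$. If $\gamma=\max\{g,115\}$, then $2d/3<\gamma(\gamma+1)$.
\end{proposition}

\begin{proof}
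Inequalities \eqref{eq:d} and \eqref{eq:S}, the bound $j\leq\max\{k,2g-2\}$, and Lemma \ref{lem:k} remain true with $\gamma$ in place of $g$, and we use them in that form. In particular $j\leq 6\gamma$. There are four cases.

\smallskip
\emph{Case 1: $n=10$ and $2\leq j\leq 20$.} By \eqref{eq:S} we have $m_{10}\leq\gamma-1+j^2$. Substituting in \eqref{eq:d},
\[
\frac{2d}3\leq\frac{\gamma(\gamma-1)}j+(2\gamma-2)j+j^3+1.
\]
The right side is convex in $j$. For $j=2$ it equals $\gamma(\gamma-1)/2+4\gamma+5<\gamma(\gamma+1)$. For $j=20$ it is less than $\gamma(\gamma+1)$ exactly when $\gamma(\gamma-41)>8380$, which holds for $\gamma\geq 115$.

\smallskip
\emph{Case 2: $n=10$ and $j\geq 21$.} By Lemma \ref{lem:k}(ii), both $k$ and $j$ are at most $k_0=4\gamma+36\leq 13\gamma/3$. Substituting $m_{10}\leq k_0+j$ in \eqref{eq:d},
\[
\frac{2d}3\leq 2j+2k_0+\frac{2\gamma-2+k_0(k_0-1)}j\leq 2j+2k_0+\frac{k_0^2}j.
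\]
This is convex in $j$. It is at most $0.9\gamma^2+9\gamma+42$ for $j=21$, and at most $22\gamma$ for $j=k_0$. Both numbers are less than $\gamma(\gamma+1)$.

\smallskip
In the remaining cases $n\geq 11$. Put $B=2\gamma-2+j$. Lemma \ref{lem:k}(i) says that $m_{10}+\cdots+m_{n-1}\leq B$. Hence
\begin{equation}\label{eq:B}
S-m_n\leq B,\qquad m_n\leq B.
\end{equation}

\smallskip
\emph{Case 3: $n\geq 11$ and $j\geq 9$.} By \eqref{eq:B} we have $T\leq 2B(B-1)$, so \eqref{eq:d} gives
\[
\frac{2d}3\leq j+\frac{2B^2}j\leq 3j+8\gamma+\frac{8\gamma^2}j.
\]
This is convex in $j$. It equals $\frac89\gamma^2+8\gamma+27$ for $j=9$, and is at most $28\gamma$ for $j=6\gamma$. Again both numbers are less than $\gamma(\gamma+1)$.

\smallskip
\emph{Case 4: $n\geq 11$ and $2\leq j\leq 8$.} Put $\lambda=\binom j2$ and
\[
x=\sum_{i\geq 10,\ m_i>\lambda}(m_i-\lambda),\qquad y=\sum_{i\geq 10,\ m_i\leq\lambda}m_i.
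\]
We have both $\lambda_i\leq\lambda$ and $\lambda_i\leq jm_i/2$. So \eqref{eq:S} gives
\[
x-\Big(\frac j2-1\Big)y\leq\gamma-1+\binom{j+1}2.
\]
If $y>0$, then $m_n\leq\lambda$, and \eqref{eq:B} gives
\[
x+y\leq S\leq 2\gamma-2+\binom{j+1}2.
\]
Adding these two inequalities with weights $2/j$ and $1-2/j$, we get
\[
x\leq\Big(2-\frac2j\Big)\gamma+\binom{j+1}2.
\]
If $y=0$, this follows from the first inequality alone. Therefore $x/\sqrt j\leq 0.77\gamma+5$ for $2\leq j\leq 4$, and $x/\sqrt j\leq 0.72\gamma+13$ for $5\leq j\leq 8$. As $\gamma\geq 115$, we have $x^2/j\leq 0.7\gamma^2$ in either case.

For every $m\geq 0$ one has $m(m-1)\leq\max\{m-\lambda,0\}^2+2\lambda m$. Hence $T\leq x^2+j(j-1)S$, while $S\leq 2B\leq 4\gamma+12$. Now \eqref{eq:d} gives
\[
\frac{2d}3\leq 9+\gamma+0.7\gamma^2+7(4\gamma+12)=0.7\gamma^2+29\gamma+93<\gamma(\gamma+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
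The bound on $n$ is Proposition \ref{prop:points}. If $k\leq g-1$, Proposition \ref{prop:numerical} gives
\[
d\leq 3g+\tfrac32g(g-1)=\tfrac32g(g+1),
\]
with equality only for the system named in (b). The condition $k\leq g-1$ holds if $\calL$ is non-special (Remark \ref{rem:nonspecial}), if $n\leq 9$ (then $k=-j\leq 0$), and if $n\geq 10$ and $j=1$ (Corollary \ref{cor:S}). In all other cases $n\geq 10$ and $j\geq 2$, so $d<\frac32\gamma(\gamma+1)$ by Proposition \ref{prop:j2}. This proves (a) and (b).

For the first system in (c), apply Corollary \ref{cor:extremal} with $b=g$ and $m=\binom{g+1}2$. For the second, note that $|g+2;g|$ is very ample on $X_1$, of genus $g$ and dimension $3g+5$. Its unique member through $3g+5$ general points is a general member, so it is smooth and irreducible.
\end{proof}

\section{Special positions and reducible systems}\label{sec:final}

\subsection{Arbitrary base points}

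Proposition \ref{prop:numerical} makes no reference to the position of the points. It shows that any Cremona minimal class with $C^2\geq 0$ and genus $g\geq 2$ has
\begin{equation}\label{eq:nef}
d\leq 3g+3(g-1)(2g-1)=6g^2-6g+3.
\end{equation}
With infinitely near points, however, a model with $d\geq m_1+m_2+m_3$ need not exist (see \cite{CCi}), and we have to deal with this possibility.

\begin{proof}[Proof of Theorem \ref{thm:arbitrary}]
The class $C$ of $\calL$ is nef. Pulling it back to a blow--up of $Y$ preserves nefness, $s=C^2$ and $k=K\cdot C$. It suffices to find, on an iterated blow--up of $Y$, a birational morphism to $\bbP^2$ with $C\cdot H\leq 6g^2-6g+3$.

Among all iterated blow--ups of $Y$ and all their morphisms to $\bbP^1$ with general fibre $F\cong\bbP^1$, choose one for which $\sigma=C\cdot F$ is least. Since $K\cdot F=-2$, the multiplicities of the $(-1)$--curves in a reducible fibre add up to at least two. So one of them, $E$, has $C\cdot E\leq\sigma/2$. We contract it; the image of $C$ is still nef, and we can repeat. We arrive at a surface $\bbF_e$, with a section $\Sigma$ such that $\Sigma^2=-e$. In terms of total transforms,
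\[
C=\sigma\Sigma+\beta F-\sum\mu_iE_i,\qquad 0\leq\mu_i\leq\sigma/2.
\]
As $C$ is nef, the largest multiplicity $\mu_1$ is attained at a proper point $p\in\bbF_e$. If there is no positive $\mu_i$, we blow up a general point $p$ and set $\mu_1=0$.

Put $h=\beta-e\sigma/2$. From $C\cdot\Sigma\geq 0$ we get $h\geq e\sigma/2$, and so $\beta\leq 2h$. Moreover
\[
s=2\sigma h-\sum\mu_i^2,\qquad k=-2h-2\sigma+\sum\mu_i.
\]
If $\sigma\leq 1$, all $\mu_i$ vanish and $s+k\leq 0$, against $g\geq 2$. So $\sigma\geq 2$. For any real $\nu\geq\max\{1,\mu_1\}$ we have $\nu(2g-2)\geq s+\nu k\geq 2\sigma h-2\nu(h+\sigma)$, that is,
\begin{equation}\label{eq:ruled}
g-1\geq(\sigma-2\nu)\frac h\nu+(h-\sigma).
\end{equation}

Suppose $e=1$. Contracting $\Sigma$ gives the plane characters $(\beta;\beta-\sigma,\mu_1,\mu_2,\ldots)$. We have $\mu_1\leq\beta-\sigma$. If $p\in\Sigma$ this holds because $C$ is nef, and otherwise by the minimality of $\sigma$, applied to the lines through $p$. So the characters are Cremona minimal, once zeros are deleted, and \eqref{eq:nef} applies.

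Suppose that $e=0$, or that $e=2$ and $p\notin\Sigma$. Then $h\geq\sigma$; for $e=0$ this follows from the minimality of $\sigma$. The elementary transformation at $p$ leads to $\bbF_1$, and then to the plane characters
\[
(h+\sigma-\mu_1;\ h-\mu_1,\ \sigma-\mu_1,\ \mu_2,\ \mu_3,\ldots).
\]
These are again Cremona minimal, and \eqref{eq:nef} applies.

In the remaining cases $e\geq 2$. The curves of $|\Sigma+eF|$ through $e-1$ general points define a birational map to $\bbP^2$ with $C\cdot H=\beta$, so it is enough to show that $\beta\leq 6g-6$. If $e\geq 3$, then $\sigma\leq 2h/3$, and \eqref{eq:ruled} with $\nu=\sigma/2$ gives $h\leq 3g-3$; hence $\beta\leq 6g-6$. If $e=2$ and $p\in\Sigma$, then $h-\sigma=C\cdot\Sigma\geq\mu_1\geq 1$, so $h\geq 3\mu_1$. Now \eqref{eq:ruled} with $\nu=\mu_1$ gives $g-1\geq 3(\sigma-2\mu_1)+(h-\sigma)$, and
\[
\beta=(h-\sigma)+2(\sigma-2\mu_1)+4\mu_1\leq 5(h-\sigma)+2(\sigma-2\mu_1)\leq 5g-5.\qedhere
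\]
\end{proof}

\begin{remark}\label{rem:special}
The bound in Theorem \ref{thm:arbitrary} has the right order of growth, although we do not claim that its constant is sharp. Indeed, Corollary \ref{cor:extremal} with $b=g-1$ and $m=\binom g2+1$ gives Cremona minimal pencils of genus $g$ and degree $\frac32g(g-1)+3$.

The hypothesis on the dimension is necessary. By Severi's theorem, for every large $d$ there is an integral plane curve of degree $d$ whose only singularities are $\delta=\binom{d-1}2-g$ nodes. Blowing up the nodes gives a smooth curve of genus $g$ with the Cremona minimal characters $(d;2^\delta)$.
\end{remark}

\subsection{Systems without an integral member}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Assume (ii). An effective Cremona minimal system meets all $(-1)$--curves non-negatively, so it is nef. Thus (i) follows from Theorem \ref{thm:main}.

Assume that (ii) fails, and let $R$ be an integral curve with $R^2<0$ which is not a $(-1)$--curve. It meets all $(-1)$--curves non-negatively, so we may take its class $(a;b_1,\ldots,b_n)$ to be Cremona minimal. By Lemma \ref{lem:nine}, $n\geq 10$. For integers $t\geq 2$ and $u\geq 0$, the class $tR+uH$ is Cremona minimal, and its genus $p(t,u)$ is given by
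\[
2p(t,u)-2=t^2R^2+2atu+u^2+t\,K\cdot R-3u.
\]
For large $t$ we have $p(t,0)<g$. Let $u$ be the least positive integer with $p(t,u)\geq g$. As $t\to\infty$, the ratio $u/t$ tends to $\sqrt{a^2-R^2}-a>0$. On the other hand,
\[
\delta:=p(t,u)-g<p(t,u)-p(t,u-1)=at+u-2
\]
grows at most linearly in $t$. Hence $h^0(tR+uH)\geq\binom{u+2}2>3\delta$ for large $t$, and the system
\[
|ta+u;\ tb_1,\ldots,tb_n,\ 2^\delta|
\]
is effective on $X_{n+\delta}$. It is Cremona minimal of genus $g$, and its degree is unbounded. So (i) fails.
\end{proof}

\end{document}
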